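\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cond}[thm]{Condition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\tov}{\mathsf{to}}
\newcommand{\ine}{\mathsf{in}}

\title{Branching packing in infinite digraphs:\\ necklaces and rayless matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

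\begin{document}
\maketitle

\begin{abstract}
We strengthen Joó's theorem on independent and maximal branching packings in infinite matroid-rooted digraphs. For matroids of finite rank it is enough to restrict the necklaces of the digraph. In particular, Edmonds' branching theorem holds in every digraph without a necklace. In infinite rank, direct sums of matroids of finite rank can be replaced by the larger class of rayless matroids. We then determine exactly which finitary matroids admit the packing theorem on any given class of digraphs that is closed under subdigraphs, subdivisions and parallel extensions.
\end{abstract}

\section{Introduction}

Edmonds' theorem \cite{Ed} decides when a finite digraph has edge-disjoint spanning branchings with prescribed root sets. Its reachability version \cite{KKT} and its matroid version \cite{DNS} were unified by Cs.~Király \cite{Ki}. The theorem fails for infinite digraphs \cite{AT}. It survives if there is no backward-infinite path (Thomassen, unpublished, see \cite{J1}) or no forward-infinite path (Joó \cite{J1}), and in the former case one can pack countably many branchings \cite{J2}. Gollin and Heuer \cite{GH} took another route and relaxed the notion of an arborescence. The strongest earlier result on genuine branchings known to us is due to Joó \cite{J3}. It extends Király's theorem in two situations: the matroid has finite rank and the forward-infinite paths are restricted, or it is a countable direct sum of matroids of finite rank and the backward-infinite paths are restricted.

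Our main result, Theorem~\ref{main}, contains both cases and goes beyond each. In finite rank we allow arbitrary infinite paths of both kinds and restrict only the necklaces of Bürger and Melcher \cite{BM}. This is new even for two arborescences. In infinite rank we allow every rayless matroid, so the components may have infinite rank. Theorem~\ref{class} shows that for finitary matroids these are the exact limits. Its proof includes an example in which $\aleph_1$ branchings cannot be packed although all paths have at most four edges.

Feasible extensions, the descent through nested tight sets and the treatment of limit steps come from \cite{J1,J2,J3}, and we quote three auxiliary results of \cite{J3}. The new ingredients are a way to advance many elements along one fixed linkage (Section~\ref{sec:tokens}), the extraction of a necklace from a failed augmentation, and the characterisation of rayless matroids.

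\section{Notations}

\subsection{Digraphs}
Digraphs may have any size and may have parallel edges, but no loops. Paths are directed, and finite unless stated otherwise. We write $P[x,y]$ for a segment of a path and $\ine_D(X)$ for the set of edges entering $X$. A \textbf{backward-infinite walk} is a sequence $v_0,v_1,\dots$ with an edge from $v_{n+1}$ to $v_n$ for every $n$. It is a backward-infinite path if its terms are distinct. In a \textbf{branching} with root set $W$, the vertices of $W$ have no entering edge, all others have exactly one, and every vertex is reachable from $W$.

A \textbf{necklace} \cite{BM} consists of disjoint finite strongly connected digraphs $Y_0,Y_1,\dots$ together with, for each $n$, a \emph{forward path} from $Y_n$ to $Y_{n+1}$ and a \emph{backward path} from $Y_{n+1}$ to $Y_n$. The inner vertices of these paths lie in no $Y_m$ and on no other such path. A digraph contains a necklace if and only if it has an end in the sense of \cite{BM}.

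\subsection{Matroids}
Except in the final remark, all matroids $\M$ are \textbf{finitary}, that is, their circuits are finite. The ground set is $S$ and the rank function is $r$. It is convenient to keep contracted elements as loops, so $\M/F$ is the matroid on $S$ with closure operator $Z\mapsto\spn(Z\cup F)$. A \textbf{separator} is a union of components. If $K$ is a separator of $\M/F$, then it is a separator of every further contraction, and an element of $K$ spanned by $Z\cup F$ is spanned by $(Z\cap K)\cup F$. For an independent $B$ and $i\in\spn(B)$, the fundamental circuit is $C(i,B)$, with $C(i,B)=\{i\}$ for $i\in B$. We use two standard facts freely. If $B_1\cup B_2$ is independent, then $\spn(B_1)\cap\spn(B_2)=\spn(B_1\cap B_2)$. If $B$ is independent and $I\subseteq\spn(B)$ spans $b\in B$, then $B-b+x$ is a base of $\spn(B)$ for some $x\in I$.

We call $\M$ \textbf{rayless} if no base $B$ contains distinct elements $b_0,b_1,\dots$ such that any two consecutive ones lie in a common fundamental circuit of $B$. Direct sums of matroids of finite rank are rayless. So are the cycle matroids of the graphs $K_{n,\omega}$ for $2\le n<\omega$, which are connected and have infinite rank (see Proposition~\ref{rayless}).

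We say that $\M$ has the \textbf{transversal property} if the following holds. Whenever $B$ is independent and $b\in\spn(I_b)$ with $I_b\subseteq\spn(B)$ for each $b\in B$, there are elements $x_b\in I_b$ that together span $B$.

\subsection{Matroid-rooted digraphs}
We follow \cite{J3}. A \textbf{matroid-rooted digraph} $\R=(D,\M,\pi)$ consists of a digraph $D=(V,A)$, a matroid $\M$ and a nonempty set $\pi(i)\subseteq V$ for each $i\in S$. Put $\Sr(X)=\{i:\pi(i)\cap X\ne\varnothing\}$. We call $\R$ \textbf{independent} if every $\Sr(v)$ is independent. Let $\tov(X)$ be the set of vertices from which $X$ is reachable in $D$. The \textbf{need} of $X$ is $\N(X)=\spn(\Sr(\tov(X)))$.

For an independent set $I$, an \textbf{$(I,X)$-linkage} is a family $\{P_i\}_{i\in I}$ of edge-disjoint paths in which $P_i$ goes from $\pi(i)$ to $X$. If one exists, $I$ is \textbf{$X$-linkable}. If $I$ is a base of $\N(X)$, we speak of a \textbf{linkage for $X$}. The \textbf{linkage condition} asks for a linkage for every vertex.

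A \textbf{branching packing} is a family of edge-disjoint branchings $\mathcal B_i\subseteq D$ $(i\in S)$ with root sets $\pi(i)$. It is \textbf{independent and maximal} if $\{i:v\in V(\mathcal B_i)\}$ is a base of $\N(v)$ for every $v\in V$. Independence of $\R$ and the linkage condition are necessary for such a packing to exist.

\section{Preparations}

\subsection{The statement of the main results}
A subdigraph with vertex set $Z$ is \textbf{saturated} if $\Sr(Z)$ spans $\N(Z)$. A vertex $v$ is \textbf{heavy} if $\N(v)$ has uncountable rank in $\M/\Sr(v)$.

\begin{cond}\label{c1}
Every necklace in $D$ is saturated.
\end{cond}
\begin{cond}\label{c2}
Every backward-infinite path $P$ in $D$ for which $\N(V(P))$ has infinite rank is saturated.
\end{cond}
\begin{cond}\label{c3}
No backward-infinite walk in $D$ has infinitely many heavy terms.
\end{cond}

\begin{thm}\label{main}
Let $\R=(D,\M,\pi)$ be independent and satisfy the linkage condition. If $\M$ is rayless and Conditions \ref{c1}, \ref{c2} and \ref{c3} hold, then $\R$ has an independent and maximal branching packing.
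\end{thm}

Joó \cite[Theorem 9]{J3} assumes either that $\M$ has finite rank and all forward-infinite paths are saturated, or that $\M$ has countably many components, each of finite rank, and all backward-infinite paths are saturated. In both cases $\M$ is rayless and Conditions \ref{c2} and \ref{c3} hold. So does Condition~\ref{c1}, because a necklace is strongly connected and contains infinite paths of both kinds.

In finite rank only Condition~\ref{c1} remains. With the free matroid and Menger's theorem we obtain a common generalization of Thomassen's theorem and \cite{J1}. It applies, for instance, to every acyclic digraph.

\begin{cor}
Let $D$ contain no necklace, let $k<\omega$, and let $V_0,\dots,V_{k-1}\subseteq V$. There are edge-disjoint spanning branchings with root sets $V_0,\dots,V_{k-1}$ if and only if $|\ine_D(X)|\ge|\{i:V_i\cap X=\varnothing\}|$ for every nonempty $X\subseteq V$.
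\end{cor}

Call a class $\mathcal D$ of digraphs \textbf{closed} if it contains a digraph with an edge and is closed under isomorphism, under taking subdigraphs, under replacing edges by any number of parallel copies, and under subdividing edges finitely often. An operation may be applied to any set of edges at once. We say that $\M$ \textbf{packs on} $\mathcal D$ if every independent $(D,\M,\pi)$ with $D\in\mathcal D$ that satisfies the linkage condition has an independent and maximal branching packing.

\begin{thm}\label{class}
A loopless finitary matroid $\M$ packs on a closed class $\mathcal D$ if and only if at least one of the following holds.
\begin{enumerate}
\item $\M$ has rank at most $1$.
\item $\M$ has finite rank, and no member of $\mathcal D$ contains a necklace.
\item $\M$ is rayless and has countable rank, and no member of $\mathcal D$ contains a backward-infinite path.
\item $\M$ is rayless, and no member of $\mathcal D$ contains a backward-infinite path or a directed cycle.
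\end{enumerate}
\end{thm}

For example, the loopless finitary matroids that pack on the digraphs without backward-infinite paths are exactly the rayless ones of countable rank.

\subsection{Feasible extensions}
Let $e$ be an edge from $u$ to $w$, and let $i\in\Sr(u)\setminus\spn(\Sr(w))$. The \textbf{$(i,e)$-extension} deletes $e$ and adds $w$ to $\pi(i)$. We say that it \emph{gives} $e$ to $i$. An \textbf{extension} of $\R$ is the result of a transfinite sequence of such steps, where at limits we unite the root sets and intersect the edge sets. The edges given to $i$ form a branching with root set $\pi(i)$. Extensions do not enlarge needs, and they preserve independence since $\M$ is finitary. Thus it suffices to find an extension in which the elements rooted at $v$ span $\N(v)$ for every $v$.

An extension is \textbf{feasible} if for each $v$ some base of $\N(v)$ is $v$-linkable in it. A feasible extension of $\R$ is called a \textbf{state}. We write $D_R$ and $\Sr_R$ for the data of an extension $R$. Needs are the same in all states, and $\tov$ always refers to the original digraph $D$. We write $R'\ge_X R$ if the state $R'$ arises from the state $R$ by finitely many steps, all using edges of $D[X]$.

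\begin{obs}\label{prolong}
Let $R'$ be an extension of $R$. Every $(I,X)$-linkage in $R'$ yields an $(I,X)$-linkage in $R$ whose additional edges are not in $D_{R'}$. In particular, if $R'$ is feasible, then so is $R$.
\end{obs}

Indeed, prolong each $P_i$ backwards along the edges given to $i$, and shorten the resulting walk to a path.

\subsection{Counterexamples}
Each of the following examples is independent and satisfies the linkage condition, but has no independent and maximal packing. Elements of $\M$ that are not mentioned are rooted at private isolated vertices.

\begin{ex}[a necklace]\label{e1}
Let $\{0,1\}$ be independent. Take any necklace, subdivide the edges of its forward paths, and double all other edges. Root $1$ at one vertex of $Y_0$, and root $0$ at all inner vertices of the forward paths. A vertex of $Y_n$, or of the backward path leaving $Y_n$, is reached by $1$ through the earlier forward paths and by $0$ from the next one. This gives the linkage condition. In a packing, $\mathcal B_1$ needs every edge of every forward path. Hence $\mathcal B_0$ has no edge and misses $Y_0$.
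\end{ex}

\begin{ex}[a backward-infinite path]\label{e2}
Let $\omega\cup\{*\}$ be independent. Take the edges $v_{n+1}v_n$ and $u_nv_n$ for $n<\omega$, and put $\Sr(u_n)=\{*,n\}$ and $\Sr(v_n)=\{m<\omega:m>n\}$. The vertex $v_n$ lacks only $n$ and $*$, which are linked to it by $u_nv_n$ and $u_{n+1}v_{n+1}v_n$. A packing has to give $u_nv_n$ to $n$ for every $n$, so $*$ reaches no $v_n$.
\end{ex}

\begin{ex}[a single heavy vertex]\label{e3}
Let $\omega_1$ be independent, and let $\Lambda$ consist of $0$ and the countable limit ordinals. The vertices are $x$, the $w_\lambda$ $(\lambda\in\Lambda)$ and the $s_\alpha$ $(\alpha<\omega_1)$. There are $\aleph_0$ edges from each $w_\lambda$ to $x$, and $\aleph_1$ edges from $x$ to each $s_\alpha$. For $\lambda\le\alpha<\lambda+\omega$ there is one edge $s_\alpha w_\lambda$, and we put
\[
\Sr(w_\lambda)=[\lambda+\omega,\omega_1),\qquad \Sr(s_\alpha)=\Sr(w_\lambda)+\alpha,\qquad \Sr(x)=\varnothing .
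\]
The digraph is strongly connected, its paths have at most four edges, and only $x$ is heavy.

The paths $s_\alpha w_\lambda x$ form a linkage for $x$, and they can be prolonged to link the missing elements to any $s_\beta$. The edges entering $w_0$ give a linkage for $w_0$. For $\lambda>0$, the countably many elements missing at $w_\lambda$ can be linked to $x$ through $w_0$, and from there to $w_\lambda$ along the paths $xs_\alpha w_\lambda$.

Suppose that a packing exists. For each $\lambda>0$, the branching $\mathcal B_0$ contains an edge $s_\alpha w_\lambda$, where $\alpha=\alpha(\lambda)$. Then $\mathcal B_\alpha$ cannot leave $s_\alpha$, so it enters $x$ from some $w_{\mu(\lambda)}$ with $\mu(\lambda)<\lambda$. These edges into $x$ are distinct for distinct $\lambda$. By Fodor's lemma, $\mu$ is constant on an uncountable set. But only countably many edges leave each $w_\mu$. (Obstructions of Fodor type are classical in transversal theory \cite{ANS}.)
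\end{ex}

\begin{ex}[failure of the transversal property]\label{e4}
This is the general form of the example in \cite[Figure~2]{J3}. Let $B$ and $(I_b)_{b\in B}$ violate the transversal property. We may assume that each $I_b$ is independent. Take the paths $u_bv_bw$ $(b\in B)$, with $\Sr(u_b)=\{b\}$, $\Sr(v_b)=I_b$ and $\Sr(w)=\varnothing$. They form a linkage for $w$, and no other vertex lacks anything. In an independent packing, $w$ receives through $v_b$ at most one element, and it lies in $I_b$. These elements do not span $B$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{class}, assuming Theorem~\ref{main} and Proposition~\ref{rayless}]
In cases 2--4, Theorem~\ref{main} applies. In case 1, take a branching with root set $\bigcup_i\pi(i)$ that contains every vertex reachable from this set, and give each of its trees to the unique element at its root.

Suppose that all four statements fail. A closed class allows us to add isolated vertices to any member with an edge. If $\M$ is not rayless, it lacks the transversal property by Proposition~\ref{rayless}. The digraph of Example~\ref{e4} arises from one edge by multiplying it, subdividing each copy twice and deleting the common tail. So assume that $\M$ is rayless.

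If the rank is finite, some member of $\mathcal D$ contains a necklace, and we use Example~\ref{e1}. If the rank is infinite and some member contains a backward-infinite path, we use Example~\ref{e2}. Its digraph arises by doubling each edge of the path, subdividing one copy and deleting the first half of that copy.

In the remaining case, the rank is uncountable and some member contains a directed cycle. In Example~\ref{e3}, split $x$ into a vertex $x'$ that keeps the entering edges and a vertex $x''$ that keeps the leaving edges. Join $x'$ to $x''$ by a path of any length whose edges have multiplicity $\aleph_1$. The argument is unaffected. The part from $x''$ to $x'$ arises from a single edge by repeated multiplication and subdivision, so one such digraph belongs to $\mathcal D$.
\end{proof}

\section{Rayless matroids}

Let $\mathcal C$ be the smallest class of finitary matroids that contains those of rank $0$, is closed under direct sums, and contains $\M$ whenever it contains $\M/f$ for some element $f$. This is a transfinite form of the contraction-depth of DeVos, Kwon and Oum \cite{DKO}, in the spirit of Schmidt's rank of rayless graphs \cite{Sch}.

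\begin{prop}\label{rayless}
For a finitary matroid $\M$ the following are equivalent: \textup{(a)} $\M$ is rayless; \textup{(b)} $\M\in\mathcal C$; \textup{(c)} $\M$ has the transversal property.
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). Suppose $\M\notin\mathcal C$ and fix a base $B$. Take a component $K_0\notin\mathcal C$ and an element $b_0\in B\cap K_0$. Given a connected $K_n\notin\mathcal C$ and $b_n\in B\cap K_n$, let $K_{n+1}\notin\mathcal C$ be a component of $K_n/b_n$. It is not a separator of $K_n$, so $b_n\in C(c_n,B)$ for some $c_n\in K_{n+1}$. Since $c_n$ is not a loop of $K_{n+1}$, this circuit also contains some $b_{n+1}\in B\cap K_{n+1}$. The $b_n$ are distinct, so $\M$ is not rayless.

(b)$\Rightarrow$(c). We show by induction along $\mathcal C$ that all contractions of its members have the transversal property. Rank $0$ and direct sums are immediate. Suppose that the assertion holds for $\M/f$, and let $B$ and $(I_b)$ be given in a contraction $\M'$ of $\M$. Choose a finite $J\subseteq B$ that spans $f$ if $B$ does, and let $J=\varnothing$ otherwise. Then $\M'/J$ and $\M'/(J+f)$ have the same restriction to $\spn(B)$. By induction there are $x_b\in I_b$ $(b\in B\setminus J)$ that together with $J$ span $B$. Extend $J$ by some of them to a base of $\spn(B)$. Then exchange the finitely many $b\in J$, one at a time, for elements $x_b\in I_b$.

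(c)$\Rightarrow$(a). The transversal property passes to contractions: add a base $Z$ of the contracted set to $B$ and to each $I_b$, and put $I_z=\{z\}$ for $z\in Z$. Suppose that $b_0,b_1,\dots$ are distinct elements of a base $B$ and that $b_n,b_{n+1}\in C(c_n,B)$. By always jumping to the last $b_m$ in the current circuit, we may assume that $C(c_n,B)$ contains no $b_m$ with $m>n+1$. Contract the rest of $B$.

Put $F_n=\spn(b_0,\dots,b_n)$ and $F_{-1}=\spn(\varnothing)$. For $n\ge1$, the \emph{level} $L_n=\{b_n,c_{n-1}\}$ lies in $F_n\setminus F_{n-1}$ and is independent in $\M/F_{n-2}$. We shall name its two elements $s_n$ and $u_n$ in some order, and we put $s_0=b_0$. For every naming, $s_0,\dots,s_n$ is a base of $F_n$. We first show the following.
\begin{quote}
Given names on the levels up to $k$, the higher levels can be named so that $s_k\in C(u_n,\{s_0,\dots,s_n\})$ for all $n>k$.
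\end{quote}
The requirement for $n$ says that $L_n$ is independent in $\M_n=\M/(F_{k-1}\cup\{s_{k+1},\dots,s_{n-1}\})$. It holds for $n=k+1$. Suppose that it holds for $n$. In $\M_n$, the pair $L_n$ is a base of $F_n$, while $L_{n+1}$ is an independent pair outside $F_n$. Hence some element of $L_n$ is not spanned by $L_{n+1}$. Naming it $s_n$ secures the requirement for $n+1$.

We now define $0=k_0<k_1<\cdots$. Given $k_j$, name the higher levels provisionally as above, with $k=k_j$. If we contract all $s_m$ except $s_{k_0},\dots,s_{k_j}$, then the flats $\spn\{u_m:m\ge n\}$ have finite rank and decrease with $n$, so they stabilise. Thus for all large $n$,
\begin{equation}\label{stab}
u_n\in\spn\Bigl(\bigcup_{m>n}L_m\ \cup\ \{s_m:m\le n,\ m\notin\{k_0,\dots,k_j\}\}\Bigr).
\end{equation}
Take such an $n>k_j$, put $z_j=u_n$ and $k_{j+1}=n+1$, and make the names up to level $k_{j+1}$ final. Only finitely many levels are needed in \eqref{stab}, and in the next step we choose $k_{j+2}$ above all of them.

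Finally, contract all $s_m$ with $m\notin\{k_0,k_1,\dots\}$. Put $G_j=\spn(s_{k_0},\dots,s_{k_j})$, $G_{-1}=\spn(\varnothing)$ and
\[
I_j=\{s_{k_{j+1}}\}\cup\{u_m:k_{j+1}\le m<k_{j+2}\}.
\]
Then $z_j\in G_j\setminus G_{j-1}$, $I_j\subseteq G_{j+1}\setminus G_j$ and $z_j\in\spn(I_j)$. So the $z_j$ form a base of $\bigcup_jG_j$. Every choice of one element from each $I_j$ is independent after contracting $G_0$, and therefore does not span $z_0$. Thus the transversal property fails.
\end{proof}

\section{Tight sets}

From now on $\R$ is as in Theorem~\ref{main}. A nonempty set $X$ is \textbf{tight} in a state $R$ if every linkage for $X$ in $R$ uses all of $\ine_{D_R}(X)$. This agrees with the notion in \cite{J3}. The sets $V$ and $\tov(v)$ are tight because no edge enters them. By Observation~\ref{prolong}, a tight set stays tight in every feasible extension. For $v\in X$ put
\[
E_R(X,v)=\N(v)\cap\spn(\Sr_R(X)).
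\]
This flat does not change when $R$ is replaced by some $R'\ge_XR$.

In a matroid-rooted digraph with underlying digraph $H$, a set $T\supseteq Y$ is \textbf{$Y$-good} if $H[T]$ contains the following paths, all of them edge-disjoint: a $(B,Y)$-linkage for a base $B$ of $\Sr(T)$, and a path from the head of $g$ to $Y$ for each $g\in\ine_H(T)$. In this case we can \textbf{continue} any $(I,T)$-linkage to $Y$. Cut its paths at their first vertices in $T$, and keep a subfamily whose indices extend $B$ to a base of $I\cup\Sr(T)$. Prolong each of these by the path belonging to its last edge, and add the $(B,Y)$-linkage.

We quote three results from \cite{J3}.

\begin{fact}[{\cite[Proposition 6]{J3}}]\label{f1}
In a state there is a linkage for every nonempty vertex set.
\end{fact}

\begin{fact}[{\cite[Lemma 19]{J3}}]\label{f2}
If the $(i,e)$-extension of a state $R$ is defined but not feasible, then $e$ enters a set $Y$ that is tight in $R$ and satisfies $i\in\spn(\Sr_R(Y))$.
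\end{fact}

\begin{fact}[{\cite[Claim 13 and Theorem 16]{J3}}]\label{f3}
For every nonempty vertex set $Y$ of a matroid-rooted digraph there is a $Y$-good set $T$ with the following property. If $\mathcal P$ is an $(I,Y)$-linkage and no $Y$-linkable set has a strictly larger span than $I$, then $I$ spans $\Sr(T)$ and $\mathcal P$ uses every edge entering $T$.
\end{fact}

Fact~\ref{f3} requires neither independence nor the linkage condition. It is stated in \cite{J3} for a single vertex, and the form above follows by identifying the vertices of $Y$.

The next two lemmas are variants of \cite[Claims 20 and 26]{J3}. Note first that if $\varnothing\ne Z\subseteq X$, then by Fact~\ref{f1} every linkage for $Z$ extends to a linkage for $X$ by paths with indices outside $\N(Z)$. These paths contain no vertex $y$ with $\N(y)\subseteq\N(Z)$, so they are indeed disjoint from the old ones.

\begin{lem}\label{structure}
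Let $X$ be tight in $R$, and let $\mathcal P$ be a linkage in $R$ for a nonempty $Z\subseteq X$. Then no path of $\mathcal P$ leaves $X$, every edge of $\ine_{D_R}(X)$ with head in $Z$ is used by $\mathcal P$, and the indices of the paths starting in $X$ form a base of $\N(Z)\cap\spn(\Sr_R(X))$.
\end{lem}

\begin{proof}
Extend $\mathcal P$ to a linkage $\mathcal P^+$ for $X$ as above. It uses all edges entering $X$, and the new paths avoid $Z$. If a path left $X$, then cutting it at its first vertex in $X$ would free an entering edge. Suppose that some $i\in\Sr_R(X)$ is not spanned by the indices of the paths of $\mathcal P^+$ that start in $X$. Then a path starting outside $X$ can be exchanged for a trivial path with index $i$, which also frees an entering edge. Hence these indices form a base of $\spn(\Sr_R(X))$. Intersecting it with the index set of $\mathcal P$ gives the last assertion.
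\end{proof}

\begin{lem}\label{meet}
If $X$ and $Y$ are tight in $R$ and $w\in X\cap Y$, then $Z=X\cap Y\cap\tov(w)$ is tight in $R$, and $E_R(Z,w)=\spn(\Sr_R(Z))=E_R(X,w)\cap E_R(Y,w)$.
\end{lem}

\begin{proof}
We have $\N(Z)=\N(w)$. An edge entering $Z$ enters $X$ or $Y$, so by Lemma~\ref{structure} every linkage for $Z$ uses it. A path of such a linkage starts in $Z$ if and only if it starts in both $X$ and $Y$. Now apply the last assertion of Lemma~\ref{structure} to $X$, $Y$ and $Z$.
\end{proof}

\begin{lem}\label{join}
Let $X$ and $Y$ be tight in $R$, with $X\cap Y\neq\varnothing$ and $\N(X\cap Y)=\N(X)$. Then $X\cup Y$ is tight in $R$, and no edge of $D_R$ goes from $X\setminus Y$ to $Y\setminus X$.
\end{lem}

\begin{proof}
A linkage for $X\cap Y$ is also one for $X$. Extend it to a linkage $\mathcal Q$ for $Y$ by paths avoiding $X$. Then $\mathcal Q$ uses all edges entering $X$ or $Y$. By Lemma~\ref{structure}, none of its paths leaves $X$ or $Y$, and the indices of those starting in $X\cup Y$ span $\Sr_R(X\cup Y)$. An edge from $X\setminus Y$ to $Y\setminus X$ would be used and would leave $X$, so there is none. Moreover, terminal segments of $\mathcal Q$ show that $X\cup Y$ is $Y$-good.

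Suppose that a linkage for $X\cup Y$ misses an entering edge $g$. The path of $\mathcal Q$ through $g$ enters $Y$ at $g$ or at a later edge. Continuing our linkage to $Y$ gives a linkage for $Y$ that misses this edge, a contradiction.
\end{proof}

\section{Advancing along a fixed linkage}\label{sec:tokens}

Fix a state $R$, a set $X$ that is tight in $R$, a vertex $v\in X$ and a linkage $\{P_a\}$ for $v$ in $R$. We call these data a \textbf{game}, and we put $E=E_R(X,v)$. The indices of the paths starting in $X$ are the \textbf{tokens}. By Lemma~\ref{structure} they form a base of $E$, and their paths lie in $D[X]$.

A \textbf{position} consists of a state $R'\ge_XR$ and, for each token $a$, a vertex $p_a\in V(P_a)$ and an element $c_a\in\Sr_{R'}(p_a)$, subject to two rules.
\begin{enumerate}
\item The $c_a$ are distinct and form a base of $E$.
\item Every edge of $D_R$ that is missing from $D_{R'}$ either precedes $p_a$ on $P_a$ for some token $a$, or has both ends in a subset of $X-v$ that is tight in $R'$.
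\end{enumerate}
In the initial position, $R'=R$, $p_a$ is the first vertex of $P_a$, and $c_a=a$. One position is \textbf{later} than another if its state is $\ge_X$ the other's state and each token has either kept $p_a$ and $c_a$ or has \textbf{moved}, meaning that $p_a$ is now strictly further along $P_a$. Every position counts as later than itself. For a set $\Phi$ of tokens we write
\[
c[\Phi]=\{c_a: a\in\Phi\text{ or }p_a=v\}.
\]

By the second rule, the edges ahead of a token may already have been spent. The next lemma shows that, even so, the only obstacles are tight sets that avoid $v$.

\begin{lem}\label{move}
In a position with state $R'$, let $e$ be the edge of $P_a$ from $u=p_a$ to the next vertex $w$, and put $c=c_a$. Suppose that $c\notin\spn(\Sr_{R'}(w))$, and that $c\notin\spn(\Sr_{R'}(Z))$ for every $Z$ that is tight in $R'$ and satisfies $w\in Z\subseteq X-v$. Then $e$ is an edge of $D_{R'}$ and the $(c,e)$-extension of $R'$ is feasible. Thus $a$ can move to $w$ and keep its element.
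\end{lem}

\begin{proof}
Tightness and root sets refer to $R'$ throughout. Let $A_1$ be the finite set of those edges of $D_R$ that are missing from $D_{R'}$ and do not precede a token on its path. Each of them lies inside a tight subset of $X-v$. As $c\in\Sr_{R'}(u)$, the hypothesis says in particular that
\begin{equation}\label{nohop}
\text{no tight subset of $X-v$ contains both $u$ and $w$.}
\end{equation}
Hence $e\notin A_1$, so $e$ is an edge of $D_{R'}$.

Suppose that the extension is not feasible. Let $\mathcal Y$ be the family of tight sets $Y\subseteq\tov(v)$ with $v,w\in Y$, $u\notin Y$ and $c\in\spn(\Sr_{R'}(Y))$. Take the set given by Fact~\ref{f2} and intersect it with $X\cap\tov(w)$. By Lemma~\ref{meet} the result is tight and its elements span $c$, so by hypothesis it contains $v$. Thus $\mathcal Y\ne\varnothing$. Choose $Y\in\mathcal Y$ containing as many ends of edges of $A_1$ as possible.

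\emph{No edge of $A_1$ enters $Y$.} Let $h\in A_1$ have its head $y$ in $Y$. Take a tight subset of $X-v$ containing both ends of $h$, and let $Z$ be its intersection with $\tov(y)$. Then $Z$ is tight, contains both ends of $h$, and $\N(Z)=\N(y)=\N(Z\cap Y)$. By Lemma~\ref{join}, the set $Y\cup Z$ is tight and $e$ does not go from $Z\setminus Y$ to $Y\setminus Z$. Together with \eqref{nohop} this gives $u\notin Z$. So $Y\cup Z\in\mathcal Y$, and by the choice of $Y$ the tail of $h$ lies in $Y$.

We now restrict all digraphs to $\tov(v)$ and put $N=\N(v)=\N(Y)$. Consider the paths $P_b[p_b,v]$ of the tokens $b\neq a$, indexed by $c_b$, together with the paths starting outside $X$. They lie in $D_{R'}+A_1-e$, and their indices form a base of $N$ together with $c$. We can exchange $c$ for an element of $\Sr_{R'}(Y)$, with a trivial path. So a base of $N$ is $Y$-linkable in $D_{R'}+A_1-e$. As $Y$ is tight, no base of $N$ is $Y$-linkable in $D_{R'}-e$. Hence there are a digraph $H\supseteq D_{R'}-e$ and an edge $h\in A_1$ such that a base of $N$ is $Y$-linkable in $H+h$, but none is in $H$.

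Let $T$ be the $Y$-good set that Fact~\ref{f3} provides in $H$. The conclusion of that fact applies to every $(I,Y)$-linkage in $H$ for which $I$ is a base of $N$ with one element removed.

\emph{The edge $h$ enters $T$.} Take a linkage of a base of $N$ to $Y$ in $H+h$, and remove the path $P$ through $h$. The remaining indices span $\Sr_{R'}(T)$, so $P$ starts outside $T$. The remaining paths use all of $\ine_H(T)$, so $P$ can enter $T$ only by $h$.

\emph{We have $T\in\mathcal Y$.} Take any linkage $\mathcal L$ for $T$ in $R'$ and cut its paths at their first vertices in $T$. Its indices form a base of $N$. Discard the path through $e$, if there is one, and continue the rest to $Y$ in $H$. The result does not span $N$. Hence $\mathcal L$ uses $e$, which implies $u\notin T$, and the result lacks exactly one element of a base of $N$. It therefore uses all of $\ine_H(T)$, and so does $\mathcal L$. Since $\ine_{D_{R'}}(T)\subseteq\ine_H(T)+e$, the set $T$ is tight. As $T\supseteq Y$, it belongs to $\mathcal Y$.

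By the choice of $Y$, the head of $h$ lies in $Y$. But then $h$ enters $Y$, a contradiction.
\end{proof}

Let $F\subseteq S$ be finite and let $K$ be a separator of $\M/F$. A game is \textbf{$(F,K)$-winnable} if for every position, every finite set $\Phi$ of tokens and every $t\in K\cap E$, there is a later position in which no token of $\Phi$ has moved and $t\in\spn(c[\Phi]\cup F)$.

A \textbf{task} is a quadruple $(R,X,v,t)$ in which $X$ is tight in the state $R$, $v\in X$ and $t\in E_R(X,v)$. It is \textbf{$F$-solvable} if $t\in\spn(\Sr_{R'}(v)\cup F)$ for some $R'\ge_XR$. If $t\in K$ and the task is not $F$-solvable, then no game on $R,X,v$ is $(F,K)$-winnable, as the initial position and $\Phi=\varnothing$ show.

\begin{lem}\label{descent}
Let $F\subseteq F^+$ be finite and let $K$ be a separator of $\M/F$. Suppose that a game on $R,X,v$ is $(F^+,K)$-winnable but not $(F,K)$-winnable. Then there is a task $(R_1,X_1,v_1,t_1)$ that is not $F$-solvable, with $R_1\ge_XR$, $X_1\subseteq X-v$ and $t_1\in K$. There is also a path $Q$ in $D[X]$ from $v_1$ to $v$ that meets $X_1$ only in $v_1$.

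If some task $(R,X,v,t)$ with $t\in K$ is not $F$-solvable, then we can require in addition:
\begin{itemize}
\item[$(\dagger)$] for every $R'\ge_{X_1}R_1$ and every finite $C\subseteq K\cap\Sr_{R'}(V(Q))$, there is an $R''\ge_XR'$ with $C\subseteq\spn(\Sr_{R''}(v)\cup F)$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a position, a finite set $\Phi$ and an element $t\in K\cap E$ which show that the game is not $(F,K)$-winnable. In the situation of the last sentence, take $\Phi=\varnothing$. Since $\M$ is finitary, there is a finite set $J\supseteq\Phi$ of tokens such that $B_J=\{c_a:a\in J\}$ spans $t$ and $F^+$ has the same rank in $\M/B_J$ as in $\M/E$. Then
\begin{equation}\label{skew}
E\cap\spn(Z\cup F^+)=\spn(Z)\qquad\text{whenever $Z\subseteq E$ spans $B_J$.}
\end{equation}
Indeed, adding to $Z$ an element of the left side that is not in the right side would lower the rank of $F^+$ in $\M/Z$.

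Call a later position \emph{eligible} if no token of $\Phi$ has moved and $c[J]$ spans the fixed set $B_J$. Pass to an eligible position in which the tokens of $J$ have covered the largest total distance. No later eligible position moves a token of $J$. Call a position \emph{quiet} if it is later than the present one and no token of $J$ has moved. Quiet positions are eligible. By $(F^+,K)$-winnability and \eqref{skew},
\begin{equation}\label{look}
\begin{gathered}
\text{for each quiet position and each finite $C\subseteq K\cap E$,}\\
\text{some later quiet position has $C\subseteq\spn(c[J])$.}
\end{gathered}
\end{equation}

In a quiet position with state $R'$, an \emph{option} of $a\in J$ is an element of $\Sr_{R'}(y)$ for a vertex $y$ of $P_a$ strictly after $p_a$. Options belong to $E$. Draw an arc from $a$ to $b\in J$, with $b=a$ allowed, if $a$ has an option $o\in\spn(c[J])$ with $c_b\in C(o,c[J])$. Put
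\[
J'=\{a\in J: c_a\in K\setminus\spn(c[\Phi]\cup F)\}.
\]
In later quiet positions, $c[J]$ and $c[\Phi]$ can only grow. So the arcs persist and $J'$ can only shrink. Since $J$ is finite, we may pass to a quiet position after which neither changes, and from now on we consider only quiet positions later than this one. As $K$ is a separator of $\M/F$,
\begin{equation}\label{sep}
K\cap\spn(c[J\setminus J'])\subseteq\spn(c[\Phi]\cup F).
\end{equation}
The element $t$ lies in $K\cap\spn(c[J])$ but not in $\spn(c[\Phi]\cup F)$, so $J'\neq\varnothing$. No token of $J'$ is in $\Phi$ or at $v$.

Suppose that the arcs inside $J'$ contain a directed cycle. Take a shortest one, $a_1,\dots,a_k$, with corresponding options $o_1,\dots,o_k$. By minimality, the only element among $c_{a_1},\dots,c_{a_k}$ that lies in $C(o_i,c[J])$ is $c_{a_{i+1}}$, with indices taken modulo $k$. So $o_i$ is parallel to $c_{a_{i+1}}$ after contracting the other elements of $c[J]$. We may therefore move every $a_i$ simultaneously to a vertex where $o_i$ is rooted and set $c_{a_i}=o_i$. This preserves $\spn(c[J])$ and yields an eligible position, a contradiction.

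Hence some $a\in J'$ has no arc to a token of $J'$. By \eqref{look} and \eqref{sep} we obtain:
\begin{itemize}
\item[$(\ddagger)$] if $C\subseteq K$ is a finite set of options of $a$ in a quiet position, then in some later quiet position $\spn(c[\Phi]\cup F)$ contains $C$ but not $c_a$.
\end{itemize}
In particular, in no quiet position do the options of $a$ together with $F$ span $c_a$.

Let $R_1$ be the present state, and let $w$ be the vertex after $p_a$ on $P_a$. We have just seen that $c_a\notin\spn(\Sr_{R_1}(w))$. The move described in Lemma~\ref{move} would give an eligible position, so it is not available. Hence there is a set $X_1$, tight in $R_1$, with $w\in X_1\subseteq X-v$ and $c_a\in\spn(\Sr_{R_1}(X_1))$. Let $v_1$ be the last vertex of $P_a$ in $X_1$, and put $Q=P_a[v_1,v]$ and $t_1=c_a$. Then $t_1\in K\cap E_{R_1}(X_1,v_1)$.

Replacing $R_1$ by any $R'\ge_{X_1}R_1$ gives a quiet position, in which all elements of $\Sr_{R'}(V(Q))$ are options of $a$. So the new task is not $F$-solvable. If $\Phi=\varnothing$, then $c[\Phi]$ consists of elements rooted at $v$, and $(\dagger)$ follows from $(\ddagger)$.
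\end{proof}

\section{Augmenting at a given vertex}

\subsection{Needs of finite rank}

\begin{lem}\label{finite}
Every task $(R,X,v,t)$ for which $\N(v)$ has finite rank is $\varnothing$-solvable.
\end{lem}

Suppose not. We will find an unsaturated necklace, contrary to Condition~\ref{c1}. We may assume that $H=\spn(\Sr_R(v))$ cannot be enlarged by passing to any $R'\ge_XR$. The flat $H$ has finite rank and does not contain $t$. It stays fixed, while $R$ and $X$ now become variables.

Call $y\in X$ \emph{poor} for $(R,X)$ if $\Sr_{R'}(y)\subseteq H$ for all $R'\ge_XR$. A triple $(R,X,w)$ is \emph{bad} if $X$ is tight in $R$, the vertex $w$ is poor for $(R,X)$, the rank of $\N(w)$ is finite, and $E_R(X,w)\not\subseteq H$. By assumption a bad triple exists. A bad triple $(R',X',w')$ is a \emph{successor} of the bad triple $(R,X,w)$ if $R'\ge_XR$, $X'\subseteq X$, and $D[X]$ contains a walk from $w'$ to $w$ all of whose vertices $y$ satisfy $\Sr_R(y)\subseteq H$. We call such a walk a \emph{witness}. The successor relation is reflexive and transitive.

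\begin{claim}\label{exit}
Every bad triple $(R,X,w)$ has a successor $(R',X',w')$ with $w\notin X'$.
\end{claim}

\begin{proof}
Let $F$ be a base of $H$, let $F^+$ be the union of $F$ and a base of $\N(w)$, and let $K=S$. Every game on $R,X,w$ is trivially $(F^+,K)$-winnable. For $t\in E_R(X,w)\setminus H$, the task $(R,X,w,t)$ is not $F$-solvable. Apply Lemma~\ref{descent}. Since $w$ is poor, $(\dagger)$ gives $\Sr_{R'}(V(Q))\subseteq H$ for all $R'\ge_{X_1}R_1$. Also $t_1\notin H$. So $(R_1,X_1,v_1)$ is a successor, with witness $Q$.
\end{proof}

The next claim adapts the descent of \cite{J1}.

\begin{claim}\label{head}
Every bad triple $(R,X,w)$ has a successor $(R',X',w')$ such that $X'\subseteq\tov(w')$ and some edge of $D_{R'}$ goes from $X\setminus X'$ to $w'$.
\end{claim}

\begin{proof}
By Lemma~\ref{structure}, $D_R[X]$ contains a path $Q$ to $w$ from a vertex at which an element outside $H$ is rooted. Let $u$ be the last vertex of $Q$ that is not poor for $(R,X)$, and let $e=uw'$ be the next edge of $Q$. Choose $R'\ge_XR$ and $c\in\Sr_{R'}(u)\setminus H$. By Observation~\ref{prolong}, we may assume that the only steps from $R$ to $R'$ are those that bring $c$ to $u$ along one path. This path avoids the poor vertex $w'$, so $e$ is an edge of $D_{R'}$.

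Since $w'$ is poor, the $(c,e)$-extension of $R'$ is defined but not feasible. Take $Y$ from Fact~\ref{f2} and put $X'=X\cap Y\cap\tov(w')$. By Lemma~\ref{meet}, the set $X'$ is tight and $c\in E_{R'}(X',w')$. Thus $(R',X',w')$ is a successor, with witness $Q[w',w]$, and $e$ is the required edge.
\end{proof}

The need of the third entry, which we call the \emph{vertex} of the triple, can only shrink when we pass to a successor. So there is a bad triple all of whose successors have vertices with the same need $N$. Apply Claim~\ref{head} to it, and call the result $\gamma_0=(R_0,X_0,w_0)$. By Lemma~\ref{structure}, a linkage for $w_0$ in $R_0$ uses an edge entering $X_0$, and hence has a path starting outside $X_0$. As $X_0\subseteq\tov(w_0)$, the same lemma gives
\begin{equation}\label{unsat}
\spn(\Sr_{R_0}(X_0))\subsetneq N .
\end{equation}
Put $D_0=D[X_0]$.

\begin{claim}\label{confine}
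For every successor $\gamma$ of $\gamma_0$ and every finite $Z\subseteq V$, there is a successor $\gamma'$ of $\gamma$ such that the vertices of all successors of $\gamma'$ lie in one strong component of $D_0-Z$.
\end{claim}

\begin{proof}
We first replace $\gamma$ by a successor so that no witness between two successors of $\gamma$ meets $Z$. Avoiding a given vertex is inherited by successors, so we may treat the vertices $x\in Z$ one at a time. Let $\gamma=(R,X,w)$. If $x\notin X$, there is nothing to do. If $x$ is not poor for $(R,X)$, choose $R'\ge_XR$ with $\Sr_{R'}(x)\not\subseteq H$ and pass to $(R',X,w)$.

Suppose finally that $x$ is poor and lies on a witness from a successor $(R',X',w')$ of $\gamma$ to another successor of $\gamma$. Then $E_R(X,x)\supseteq E_{R'}(X',w')$, so $(R,X,x)$ is bad. Prolonging the witness to $w$ shows that it is a successor of $\gamma$. By Claim~\ref{exit} it has a successor whose tight set misses $x$, and we pass to that one.

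Now all witnesses, including the trivial ones, lie in $D_0-Z$. If the claim fails, then every successor of $\gamma$ has a successor whose vertex lies in a different strong component of $D_0-Z$. Alternating this with Claim~\ref{head}, we obtain triples $(R_n,X_n,w_n)$ for $n\ge1$, each a successor of the previous one, with the following properties.
\begin{itemize}
\item $X_n\subseteq\tov(w_n)$, and $D_{R_n}$ has an edge $e_n$ from $X_{n-1}\setminus X_n$ to $w_n$.
\item For $n<m$ there is no path from $w_n$ to $w_m$ in $D_0-Z$.
\end{itemize}

Put $k=r(N)(|Z|+2)$ and take a linkage for $w_k$ in $R_k$. For each $n\le k$, the set $X_n$ is tight in $R_k$, contains $w_k$ and has need $N$. The edge $e_n$ is still present in $R_k$, so the linkage uses it. Hence one of its $r(N)$ paths contains at least $|Z|+2$ of the edges $e_n$. This path never leaves a set $X_n$, so it traverses these edges in increasing order of $n$. Their heads cut out at least $|Z|+1$ internally disjoint segments, which lie in $D_0$ and have their ends outside $Z$. One of them avoids $Z$, a contradiction.
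\end{proof}

We finish with the construction from the Necklace Lemma of \cite{BM}. For finite $Z$, call $(Z,C)$ \emph{marked} if $C$ is a strong component of $D_0-Z$ that contains the vertices of all successors of some successor of $\gamma_0$. By Claim~\ref{confine} there is a marked pair $(\varnothing,C_0)$. Moreover, for every marked $(Z,C)$ and every finite $Z'\supseteq Z$, there is a marked $(Z',C')$ with $C'\subseteq C$. Let $Z_0=\varnothing$, and let $Y_0$ be a single vertex of $C_0$.

Suppose that $(Z_n,C_n)$ is marked and that $Y_n\subseteq C_n$ is finite and strongly connected. Choose a marked pair $(Z_n\cup V(Y_n),C_{n+1})$ with $C_{n+1}\subseteq C_n$. Inside $C_n$, take a shortest path from $Y_n$ to $C_{n+1}$ and a shortest path back. They share no inner vertex, since such a vertex would belong to the strong component $C_{n+1}$. Let $Z_{n+1}$ consist of $Z_n$, $V(Y_n)$ and the inner vertices of the two paths. Then $(Z_{n+1},C_{n+1})$ is marked. Let $Y_{n+1}\subseteq C_{n+1}$ be finite and strongly connected and contain the ends of the two paths in $C_{n+1}$.

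This recursion builds a necklace in $C_0$. Every vertex of $C_0$ has need $N$, so by \eqref{unsat} the necklace is not saturated. Lemma~\ref{finite} is proved. \qed

\subsection{Arbitrary needs}

\begin{lem}\label{local}
Every task is $\varnothing$-solvable.
\end{lem}

\begin{proof}
By Proposition~\ref{rayless} we have $\M\in\mathcal C$. We prove the following by induction along $\mathcal C$: if $F$ is finite, $K$ is a separator of $\M/F$, and the restriction of $\M/F$ to $K$ belongs to $\mathcal C$, then every game is $(F,K)$-winnable. The case $F=\varnothing$, $K=S$ gives the lemma.

For rank $0$ there is nothing to prove. For a direct sum, apply the induction hypothesis to the summand containing the element $t$. In the remaining case, there is an $f\in K$ such that every game is $(F+f,K)$-winnable. Suppose that some game is not $(F,K)$-winnable. By Lemma~\ref{descent}, there is a task $(R_0,X_0,v_0,t_0)$ with $t_0\in K$ that is not $F$-solvable.

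Repeated use of Lemma~\ref{descent} now gives tasks $(R_n,X_n,v_n,t_n)$ and paths $Q_n$ from $v_{n+1}$ to $v_n$, with $(\dagger)$ holding at every step. The path $Q_n$ is nontrivial, and $V(Q_n)-v_{n+1}\subseteq X_n\setminus X_{n+1}$. So the $Q_n$ form a backward-infinite path $P$ that ends at $v_0$. Note that $t_0\in\N(v_0)=\N(V(P))$.

Suppose that $P$ is saturated. Then $t_0\in\spn(C\cup F)$ for some $m$ and some finite $C\subseteq K\cap\Sr(V(Q_0\cup\dots\cup Q_{m-1}))$. For $n<m$ put $C_n=C\cap\Sr(V(Q_n\cup\dots\cup Q_{m-1}))$, and put $C_m=\varnothing$. By downward induction we find states $R'_n\ge_{X_n}R_n$ with
\[
C_n\subseteq\spn(\Sr_{R'_n}(v_n)\cup F).
\]
Take $R'_m=R_m$. Suppose that $R'_{n+1}$ is given. Since $v_{n+1}\in V(Q_n)$, the set $C_n$ is spanned by $F$ and finitely many elements of $K\cap\Sr_{R'_{n+1}}(V(Q_n))$. Hence $(\dagger)$ provides $R'_n$. The state $R'_0$ shows that the first task is $F$-solvable, a contradiction.

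Thus $P$ is not saturated, and $\N(v_0)$ has finite rank by Condition~\ref{c2}. Now Lemma~\ref{finite} solves the first task, again a contradiction.
\end{proof}

\section{Iterating the augmentations}

We can now prove Theorem~\ref{main}. A vertex $v$ is \textbf{complete} in an extension $R$ of $\R$ if $\Sr_R(v)$ spans $\N(v)$. Call $R$ \textbf{tidy} if every vertex that has lost an entering edge is complete. The use of this invariant at limit steps is taken from \cite{J1,J3}.

\begin{prop}\label{tidy}
Every tidy extension $R$ of $\R$ is feasible.
\end{prop}

\begin{proof}
Let $\{P_b\}_{b\in B}$ be a linkage for $v$ in $\R$. Let $u_b$ be the head of the last edge of $P_b$ that is missing from $D_R$, or the first vertex of $P_b$ if no edge is missing. Then $I_b=\Sr_R(u_b)$ spans $b$ and lies in $\N(v)$. By Proposition~\ref{rayless} there are $x_b\in I_b$ spanning $\N(v)$. Choose a base among them and use the corresponding paths $P_b[u_b,v]$.
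\end{proof}

The trivial extension is tidy, and so is the limit of a chain of tidy extensions. By transfinite recursion we therefore obtain a tidy extension $R$ that has no proper tidy extension. It is a state by Proposition~\ref{tidy}. It remains to show that all vertices are complete in $R$.

Suppose first that there is an incomplete vertex $y$ such that $\tov(y)$ contains no incomplete heavy vertex. For each incomplete $z\in\tov(y)$, fix a countable set $T_z\subseteq\N(z)$ that spans $\N(z)$ together with $\Sr(z)$. We keep a countable list of pairs, starting with the pairs $(y,t)$ for $t\in T_y$. To treat a pair $(z,t)$, apply Lemma~\ref{local} in the current state, with the tight set $\tov(z)$. This uses finitely many edges. Their heads $z'$ lie in $\tov(y)$ and were incomplete, and we add all pairs $(z',t')$ with $t'\in T_{z'}$ to the list. With the usual bookkeeping, every listed pair is treated within $\omega$ steps. The limit is a tidy extension of $R$ in which $y$ is complete, a contradiction.

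Hence every incomplete vertex is reachable from an incomplete heavy vertex. Suppose that incomplete vertices exist. If each of them had an incomplete in-neighbour in $D$, we could build a backward-infinite walk with infinitely many heavy terms, contrary to Condition~\ref{c3}. So there is an incomplete vertex $v$ all of whose in-neighbours are complete.

Take a linkage $\{P_b\}_{b\in B}$ for $v$ in $R$. If $P_b$ is trivial, put $I_b=\{b\}$. Otherwise let $e_b$ be its last edge, and let $I_b$ be the set of elements rooted in $R$ at the tail of $e_b$. The transversal property gives elements $x_b\in I_b$ spanning $\N(v)$. Extend $\Sr_R(v)$ by some of them to a base of $\N(v)$, and perform the corresponding $(x_b,e_b)$-extensions. The result is a proper tidy extension of $R$. This contradiction proves Theorem~\ref{main}. \qed

\begin{rem}
We have not settled Theorem~\ref{class} for matroids with infinite circuits. Examples \ref{e1}--\ref{e4} apply to them as well. If $D$ has no backward-infinite walk, then the transversal property is sufficient for every matroid: complete the vertices in a well-founded order, as in the last paragraph above. So a single case remains open, namely that of a non-finitary matroid with countable bases and the transversal property, on a closed class that contains directed cycles but no backward-infinite paths.
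\end{rem}

\end{document}
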